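\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\partial_x}
\newcommand{\ft}{\widehat}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\numberwithin{equation}{section}

\begin{document}

\title[Short proofs for bounded solutions of KdV]{Bounded solutions of KdV: short proofs of\\ uniqueness and of the loss of almost periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Chapouto, Killip, and Vi\c{s}an on bounded solutions of the Korteweg--de Vries equation. The first says that such solutions are determined by their initial data. To prove it, we invert the Gardner transform, which turns bounded functions into Lipschitz ones, and then make a single energy estimate in $H^{-1}$. The second says that a bounded solution with almost periodic initial data can cease to be almost periodic. Our example is a limit of smooth periodic solutions. At the exceptional time it is smooth in space, yet it has no nontrivial almost periods.
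\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real-valued solutions of the Korteweg--de Vries equation
\begin{equation}\label{kdv}\tag{KdV}
\partial_t q = -q''' + 3(q^2)'
\end{equation}
on the line, with primes standing for derivatives in $x$. The only restriction we place on the size or regularity of $q$ is that it be bounded. Steps, periodic waves, and almost periodic profiles are thus all allowed, and two solutions with the same data are not assumed to behave alike at spatial infinity. Some restriction is needed for uniqueness, since Cohen and Kappeler \cite{CK} have found nonzero smooth solutions that start from zero.

We use the notion of solution introduced by Chapouto, Killip, and Vi\c{s}an \cite{CKV}.

\begin{definition}\label{D:solution}
Let $I\subseteq\R$ be an open interval. A \emph{bounded solution} of \eqref{kdv} is a bounded measurable function $q:I\times\R\to\R$ that satisfies \eqref{kdv} in the sense of distributions and for which $t\mapsto\int q(t,x)\psi(x)\,dx$ is continuous on $I$ for each $\psi\in C_c^\infty(\R)$.
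\end{definition}

Our main purpose is to give a short proof of their unconditional uniqueness theorem.

\begin{theorem}[\cite{CKV}]\label{T:unique}
If two bounded solutions $q_1,q_2$ of \eqref{kdv} on an open interval $I$ agree in $L^\infty(\R)$ at one time $t_0\in I$, then they agree at every time in $I$.
\end{theorem}

Before \cite{CKV}, unconditional uniqueness was known in $C_tL^2_x$, on the line \cite{Zhou} and on the circle \cite{BIT}. It was also known for more regular solutions whose data obey certain spectral hypotheses \cite{BDGL,LY}.

To see what stands in the way of an elementary proof, consider the equation for the difference of two solutions. It has the form
\begin{equation}\label{linear}
\partial_t v + v''' = (bv)',
\end{equation}
with $v=q_1-q_2$ and $b=3(q_1+q_2)$. The classical energy method for \eqref{linear} requires $b'$ to be bounded, and we only know this of $b$. Moreover, $v$ does not decay, so it must be cut off; commuting a cutoff $\chi$ with $\dx^3$ produces the term $3\chi'v''$, which loses two derivatives.

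In \cite{CKV}, these problems are solved by comparing the diagonal Green's functions $g_j$ of the operators $-\dx^2+q_j+\kappa^2$. The core of that proof is a long identity for the evolution of $(g_1-g_2)^2/(2g_1g_2)$. It is supported by convergence results for Green's functions and their derivatives, and by a second identity that recovers $q_1-q_2$.

We shall show that the classical energy method is enough, once it is applied to the right unknown. After rescaling, each $q_j$ can be written as
\begin{equation}\label{gardner map}
q = r' + 2r + r^2
\end{equation}
with $r$ bounded, and therefore \emph{Lipschitz}. This is Gardner's form of the Miura transform \cite{Miura,MGK}. Formally, the difference $v=r_1-r_2$ again solves \eqref{linear}, but now $b$ is a polynomial in $r_1$ and $r_2$. Thus $b'$ is bounded, which removes the first problem. As $v'$ is bounded too, the commutator $\chi'v''$ is $O(R^{-1/2})$ in $H^{-1}$ when $\chi$ is a cutoff at scale $R$. So we remove the second problem by making the energy estimate in $H^{-1}$. The complete proof occupies Sections~\ref{S:gardner} and~\ref{S:unique}. Its only algebraic input is the three-line computation behind Gardner's identity.

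Inverting the Miura transform is a well-established device. It has been used for rough decaying data \cite{BK,KPST05} and for smooth data that grow at infinity \cite{KPST08}. Closest to our use of it is the work of Klaus, Koch, and Liu \cite{KKL}, who pass from \eqref{kdv} to the Gardner equation and prove uniqueness of weak solutions of the latter in a local smoothing class. Ouyang \cite{Ouyang} has recently built on this to prove uniqueness of Green solutions in $C_tH^{-1}(\R)$. Those two works concern decaying solutions and rely on local smoothing, which bounded solutions do not enjoy. From \cite{CKV} itself we keep three ideas: to measure the difference two derivatives below $q$, to exploit the smallness of the derivative of a wide cutoff, and to regard a mollified solution as a solution of a forced equation.

We turn to the second theorem of \cite{CKV}. A number $h$ is an \emph{$\eps$ almost period} of $f$ if $\|f(\cdot+h)-f\|_{L^\infty}<\eps$. Following Bohr \cite{Bohr}, a continuous function is \emph{almost periodic} if its $\eps$ almost periods are relatively dense in $\R$ for every $\eps>0$. Uniform limits of continuous periodic functions have this property; they are called \emph{limit periodic}.

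Deift \cite{Deift08,Deift17} conjectured that almost periodic initial data give rise to solutions that are almost periodic in time. For several classes of data, the solution is even almost periodic in spacetime \cite{BDGL,Egorova,EVY}. It was shown in \cite{CKV} that this stronger statement is false in general: a bounded solution with almost periodic data can fail to be almost periodic in $x$ at a later time. (For recent work on the failure of almost periodicity in $t$, see \cite{Zhang}.) We prove their result in the following form.

\begin{theorem}\label{T:ap}
For each $T>0$, there is a bounded solution $q$ of \eqref{kdv} on $(-T,T)$ such that $q(t)$ is limit periodic for every $t\neq0$, while $q(0)$ is smooth and satisfies
\begin{equation}\label{no periods}
\|q(0,\cdot+h)-q(0,\cdot)\|_{L^\infty}\geq1 \qtq{for all} h\neq0.
\end{equation}
\end{theorem}

The translate $q(t-\frac T3,x)$ is then a bounded solution on $[-\frac T2,\frac T2]$ that is almost periodic at time $0$ and not at time $\frac T3$. This is the assertion made in \cite{CKV}.

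The example in \cite{CKV} is a different one. It is quasiperiodic, and at the exceptional time it is a sum of two incommensurate square waves. Its analysis rests on Tsugawa's quasiperiodic $X^{s,b}$ theory \cite{Tsugawa}, on Oskolkov's theorem about the Airy flow \cite{Oskolkov}, and on a new nonlinear smoothing estimate under a Diophantine condition. We work only with smooth periodic solutions, adding one periodic train of narrow bumps at a time, and so meet no small divisors. The two facts we quote are the existence of smooth periodic solutions and van der Corput's third derivative test. The example also shows that almost periodicity can be lost without the formation of jumps.

As in \cite{CKV}, we prescribe the bad profile and let dispersion improve it; this is also the mechanism of dispersive blowup \cite{BonaSaut}. A limit periodic superposition of wave packets is used for the linear Airy equation in \cite[\S6]{CKV}. Our bumps are placed in the pattern of a Toeplitz sequence \cite{JK}. The estimates for one train of bumps are proved in Section~\ref{S:periodic}, and the trains are assembled in Section~\ref{S:ap}. These two sections are independent of the proof of uniqueness.

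\section{The Gardner transform}\label{S:gardner}

We begin by solving \eqref{gardner map} for $r$. Here $C_b(\R)$ denotes the bounded continuous real-valued functions.

\begin{lemma}\label{L:riccati}
To each $q\in C_b(\R)$ with $\|q\|_{L^\infty}\leq\frac12$, one may associate a $C^1$ solution $r=r[q]$ of \eqref{gardner map} in such a way that
\begin{equation}\label{r bounds}
\|r\|_{L^\infty}\leq\tfrac12,\qquad \|r'\|_{L^\infty}\leq2, \qtq{and} \|r[q]-r[\tilde q]\|_{L^\infty}\leq\|q-\tilde q\|_{L^\infty}.
\end{equation}
\end{lemma}

\begin{proof}
The map
\[
r\mapsto\int_{-\infty}^x e^{-2(x-y)}\bigl[q(y)-r(y)^2\bigr]\,dy
\]
sends the closed ball of radius $\frac12$ in $C_b(\R)$ into itself. It is $\frac12$-Lipschitz in each of $r$ and $q$. Its fixed point therefore exists and obeys the first and third bounds. The fixed point solves \eqref{gardner map}, which gives the second bound.
\end{proof}

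Next we show that the transform of a mollified solution almost solves the Gardner equation. Fix a nonnegative $\varphi\in C_c^\infty(\R)$ of integral one and let $\varphi_\eps(x)=\eps^{-1}\varphi(x/\eps)$. Convolutions are taken in $x$ only.

\begin{proposition}\label{P:lift}
Let $q$ be a bounded solution of \eqref{kdv} on $I$ with $|q|\leq\frac12$. Set $q^\eps=\varphi_\eps*q$ and $r(t)=r[q^\eps(t)]$. For each $\eps>0$, the function $r$ and all its $x$ derivatives are bounded and Lipschitz on $I\times\R$. Moreover,
\begin{equation}\label{gardner}
\partial_t r+r'''=(6r^2+2r^3)'+E,
\end{equation}
where $E\to0$ in $L^2_{\mathrm{loc}}(I\times\R)$ as $\eps\to0$.
\end{proposition}

\begin{proof}
Convolving \eqref{kdv} with $\varphi_\eps$ gives
\begin{equation}\label{forced}
\partial_t q^\eps+(q^\eps)'''-6q^\eps(q^\eps)'=F' \qtq{with} F=3\bigl[\varphi_\eps*(q^2)-(q^\eps)^2\bigr].
\end{equation}
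We have $|F|\leq1$. By the Lebesgue differentiation theorem, $F\to0$ almost everywhere as $\eps\to0$.

Fix $\eps$. Each $x$ derivative of $q^\eps$ is continuous in $t$ by Definition~\ref{D:solution}, and its time derivative is bounded by \eqref{forced}. Hence it is bounded and Lipschitz on $I\times\R$. The same holds for $r$ by \eqref{r bounds}, and then inductively for its $x$ derivatives, because $r'=q^\eps-2r-r^2$. In particular, the product rule applies below, and the function $E$ defined by \eqref{gardner} is bounded, as is $E'$.

Write $s=2r+r^2$ and $D=\dx+2+2r$. From $q^\eps=r'+s$ and $s'=(2+2r)r'$, we find
\begin{align*}
\partial_tq^\eps&=D\,\partial_t r,\\
(q^\eps)'''&=Dr'''+6r'r'',\\
q^\eps(q^\eps)'&=D(sr')+r'r''.
\end{align*}
Since $6sr'=(6r^2+2r^3)'$, equation \eqref{forced} says precisely that $DE=F'$. Equivalently,
\[
(E-F)'+(2+2r)(E-F)=-(2+2r)F.
\]
For almost every $t$, this is a linear ordinary differential equation for the bounded function $E-F$, and $1\leq2+2r\leq3$. Integrating it from $-\infty$ yields
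\[
|E(t,x)|\leq|F(t,x)|+3\int_0^\infty e^{-y}|F(t,x-y)|\,dy .
\]
The claim about $E$ now follows by dominated convergence.
\end{proof}

\section{Uniqueness}\label{S:unique}

\begin{proof}[Proof of Theorem~\ref{T:unique}]
The class of bounded solutions is invariant under time translation, under the reflection $q(-t,-x)$, and under the scaling $\lambda^2q(\lambda^3t,\lambda x)$. We may thus assume that $t_0=0$ and $|q_j|\leq\frac12$, and it suffices to prove $q_1(T)=q_2(T)$ for a given $T>0$ in $I$. Implicit constants below do not depend on $\eps$ or $R$.

Let $r_j$ and $E_j$ be the functions associated to $q_j$ in Proposition~\ref{P:lift}. The difference $v=r_1-r_2$ vanishes at $t=0$ and solves
\[
\partial_tv+v'''=(bv)'+E_1-E_2, \qtq{where} b=6(r_1+r_2)+2(r_1^2+r_1r_2+r_2^2).
\]
By \eqref{r bounds}, the functions $v$, $v'$, $b$, and $b'$ are bounded uniformly in $\eps$.

Fix $\chi_1\in C_c^\infty(\R)$ equal to one on $[-1,1]$. For $R\geq1$, let $\chi(x)=\chi_1(x/R)$. Then $u=\chi v$ solves
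\[
\partial_tu+u'''=(bu)'+G \qtq{with} G=\chi(E_1-E_2)+3(\chi'v')'+\chi'''v-\chi'bv.
\]
As $\chi'$ and $\chi'''$ are $O(R^{-1/2})$ in $L^2$, we have
\begin{equation}\label{G bound}
\|G\|_{H^{-1}}\les R^{-1/2}+\|\chi(E_1-E_2)\|_{L^2}.
\end{equation}

Write $u=w-w''$ with $w=(1-\dx^2)^{-1}u$, so that $\|u\|_{H^{-1}}^2=\int uw=\|w\|_{H^1}^2$. This quantity is Lipschitz in time. Since $\int u'''w=0$, for almost every $t$ we obtain
\begin{align*}
\tfrac{d}{dt}\|u\|_{H^{-1}}^2&=-2\int b\,(w-w'')\,w'\,dx+2\int Gw\,dx\\
&=\int b'\,\bigl[w^2-(w')^2\bigr]\,dx+2\int Gw\,dx
\ \les\ \|u\|_{H^{-1}}^2+\|G\|_{H^{-1}}^2.
\end{align*}
Now $u(0)=0$. So Gronwall's inequality, \eqref{G bound}, and Proposition~\ref{P:lift} give
\begin{equation}\label{small}
\limsup_{\eps\to0}\|\chi v(T)\|_{H^{-1}}\les_T R^{-1/2}.
\end{equation}

Finally, $q_1^\eps-q_2^\eps=v'+(2+r_1+r_2)v$. If $\psi\in C_c^\infty(\R)$ is supported in $[-R,R]$, then at time $T$,
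\[
\biggl|\int(q_1^\eps-q_2^\eps)\psi\,dx\biggr|=\biggl|\int\chi v\,\bigl[(2+r_1+r_2)\psi-\psi'\bigr]\,dx\biggr|\les\|\chi v\|_{H^{-1}}\|\psi\|_{H^2},
\]
where we used \eqref{r bounds} once more. Sending $\eps\to0$ and then $R\to\infty$, we conclude from \eqref{small} that $\int[q_1(T)-q_2(T)]\psi\,dx=0$ for every $\psi\in C_c^\infty(\R)$.
\end{proof}

\section{Periodic solutions}\label{S:periodic}

In this section, we show that a periodic train of narrow bumps placed on a smooth background evolves almost linearly, and that the linear flow flattens it.

We use the classical fact that smooth real $L$-periodic data generate a global $L$-periodic solution of \eqref{kdv} that is smooth in $(t,x)$; see \cite{BonaSmith}. The mean of the solution is conserved.

For $L$-periodic $f=\sum_{\xi\in2\pi\Z/L}\ft f(\xi)e^{i\xi x}$, let $\|f\|_A=\sum|\ft f(\xi)|$. This norm is submultiplicative, dominates the supremum norm, and is preserved by the Airy flow $e^{-t\dx^3}$. We write $Pf=f-\ft f(0)$, and $\dx^{-1}f$ for the mean-zero primitive of a mean-zero function. All $L^2$ norms are taken over one period. By Cauchy--Schwarz, $\|\dx^{-1}f\|_A\les_L\|f\|_{L^2}$.

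The next result is of the same kind as those of Erdo\u{g}an, Tzirakis, and Zharnitsky \cite{ET,ETZ}. The identity \eqref{normal form} in its proof is the first normal form step of \cite{BIT}, written in physical variables.

\begin{proposition}\label{P:super}
Fix $L,T,M>0$ and a smooth $L$-periodic solution $Q$ of \eqref{kdv} with mean zero. Let $f$ be smooth, real, and $L$-periodic, with mean zero and $\|f\|_A\leq M$. If $\delta=\|f\|_{L^2}$ is sufficiently small, then the solution $u$ with data $Q(0)+f$ satisfies
\[
\sup_{|t|\leq T}\bigl\|u(t)-Q(t)-e^{-t\dx^3}f\bigr\|_A\les\delta.
\]
The smallness threshold and the implicit constant depend only on $L$, $T$, $M$, and $Q$.
\end{proposition}

\begin{proof}
Let $z=e^{-t\dx^3}f$ and $w=u-Q-z$. Let $U=\dx^{-1}u$ and $V=\dx^{-1}Q$. From $\frac{d}{dt}\int(u-Q)^2=6\int Q'(u-Q)^2$, we get $\|u-Q\|_{L^2}\les\delta$ for $|t|\leq T$. Hence
\begin{equation}\label{UV}
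\|U-V\|_A+\|U^2-V^2\|_A\les\delta.
\end{equation}

Since $(\partial_t+\dx^3)U=3P(u^2)$ and $(U^2)'''=2UU'''+6uu'$, we have
\begin{equation}\label{normal form}
(\partial_t+\dx^3)(u-U^2)=-6UP(u^2).
\end{equation}
We subtract the same identity for $Q$ and expand $u^2-Q^2=2Qz+z^2+w(2Q+2z+w)$. The mean of $Qz$ is $O(\delta)$. Thus, as long as $\|w\|_A\leq1$,
\begin{equation}\label{w eqn}
(\partial_t+\dx^3)(w-U^2+V^2)=-12\,VQz-6\,VP(z^2)+O\bigl(\delta+\|w\|_A\bigr),
\end{equation}
with the error measured in $A$.

We claim that the two explicit terms contribute $O(\delta)$ to the Duhamel formula. If $g(t,x)$ is smooth and $L$-periodic in $x$, then integration by parts in $s$ and $x$ shows that, for $|t|\leq T$ and $\lambda\in\R$,
\begin{equation}\label{osc}
\biggl|\int_0^te^{-is\lambda}\,\ft g(s,\eta)\,ds\biggr|\les\jb{\eta}^{-5}\jb{\lambda}^{-1}\les\jb{\eta}^{-2}\jb{\lambda-\eta^3}^{-1}.
\end{equation}
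Note also that all nonzero frequencies have modulus at least $2\pi/L$.

For the first term, take $g=VQ=\frac12(V^2)'$, which has mean zero, and $\lambda=(\xi+\eta)^3-\xi^3$. Then $\lambda-\eta^3=3\xi\eta(\xi+\eta)$ with $\xi\eta\neq0$. By \eqref{osc} and Cauchy--Schwarz in $\xi$,
\[
\biggl\|\int_0^te^{-(t-s)\dx^3}\bigl[VQz\bigr](s)\,ds\biggr\|_A\les\sum_{\eta,\xi}\frac{|\ft f(\xi)|}{\jb{\eta}^2\jb{\xi+\eta}}\les\delta.
\]
For the second, take $g=V$ and $\lambda=(\xi_1+\xi_2+\eta)^3-\xi_1^3-\xi_2^3$. Then
\[
\lambda-\eta^3=3(\xi_1+\xi_2)(\xi_1+\eta)(\xi_2+\eta),
\]
and $\xi_1+\xi_2\neq0$ because of $P$. So $\jb{\lambda-\eta^3}\gtrsim\min_j\jb{\xi_j+\eta}$, and by symmetry,
\[
\biggl\|\int_0^te^{-(t-s)\dx^3}\bigl[VP(z^2)\bigr](s)\,ds\biggr\|_A\les\sum_{\eta,\xi_1,\xi_2}\frac{|\ft f(\xi_1)|\,|\ft f(\xi_2)|}{\jb{\eta}^2\jb{\xi_1+\eta}}\les M\delta.
\]
This proves the claim.

As $w(0)=0$, it now follows from \eqref{UV} and \eqref{w eqn} that
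\[
\|w(t)\|_A\les\delta+\biggl|\int_0^t\|w(s)\|_A\,ds\biggr|
\]
for as long as $\|w\|_A\leq1$. When $\delta$ is small, Gronwall's inequality and a continuity argument give $\|w(t)\|_A\les\delta$ on all of $[-T,T]$.
\end{proof}

We now introduce the bumps. Fix a real odd function $\rho\in C_c^\infty((-\frac12,\frac12))$ with $\max\rho=1$. For $L,k\geq1$, define
\[
f_{L,k}(x)=\sum_{j\in\Z}\rho\bigl(k[x-(j+\tfrac12)L]\bigr).
\]
This function is smooth and $L$-periodic. It has mean zero, and $\|f_{L,k}\|_{L^2}=k^{-1/2}\|\rho\|_{L^2}$.

\begin{lemma}\label{L:airy}
There is a constant $M$, depending only on $\rho$, so that $\|f_{L,k}\|_A\leq M$ and
\[
\bigl\|e^{-t\dx^3}f_{L,k}\bigr\|_{L^\infty}\leq M\bigl(|t|^{1/6}L^{-1/2}+|t|^{-1/6}k^{-1/2}\bigr) \qtq{for all} t\neq0.
\]
\end{lemma}

\begin{proof}
Let $N=kL$, $\tau=4\pi^2t/L^3$, and $a(s)=\int\rho(x)e^{-2\pi isx}\,dx$. Computing Fourier coefficients, we find
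\begin{equation}\label{weyl sum}
\bigl[e^{-t\dx^3}f_{L,k}\bigr]\bigl(x+\tfrac L2\bigr)=\frac1N\sum_{j\in\Z}a\bigl(\tfrac jN\bigr)e^{2\pi i(\tau j^3+jx/L)}.
\end{equation}
The first bound follows because $a$ is a Schwartz function and $N\geq1$.

For the second, we use van der Corput's third derivative test \cite[Theorem~5.11]{Titchmarsh}. For cubic phases, it states that
\[
S(J)=\sum_{1\leq j\leq J}e^{2\pi i(\tau j^3+\theta j)} \qtq{satisfies} |S(J)|\les J|\tau|^{1/6}+J^{1/2}|\tau|^{-1/6},
\]
uniformly in $J>0$, $\tau\neq0$, and $\theta\in\R$. We take $\theta=x/L$. In \eqref{weyl sum}, the term $j=0$ vanishes and the terms $\pm j$ are complex conjugates. By partial summation, the sum over $j\geq1$ is
\[
-\frac1N\int_0^\infty a'(s)S(Ns)\,ds=O\bigl(|\tau|^{1/6}+N^{-1/2}|\tau|^{-1/6}\bigr).
\]
Substituting the values of $N$ and $\tau$ completes the proof.
\end{proof}

\section{The loss of almost periodicity}\label{S:ap}

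\begin{proof}[Proof of Theorem~\ref{T:ap}]
We shall choose powers of two $2\leq L_1<L_2<\cdots$ and numbers $k_n\geq n$. Given these, let $f_n=f_{L_n,k_n}$, and let $Q_n$ be the smooth $L_n$-periodic solution of \eqref{kdv} with data $f_1+\cdots+f_n$. We also set $Q_0=0$.

The bumps of $f_n$ are centered at the odd multiples of $L_n/2$. These sets of integers are pairwise disjoint, so no two bumps overlap and $\|Q_n(0)\|_{L^\infty}\leq1$. The sum $f=\sum f_n$ is locally finite and hence smooth.

The parameters are chosen inductively, along with times $T=t_1>t_2>\cdots$ that tend to zero. Suppose $Q_{n-1}$ has been constructed. If $n\geq2$, use continuity to pick $0<t_n\leq t_{n-1}/2$ so that
\begin{equation}\label{frozen}
\|Q_{n-1}(t)\|_{L^\infty}\leq2 \qtq{for} |t|\leq t_n.
\end{equation}
For $n=1$, this bound is trivial. Next pick $L_n$ so large that $MT^{1/6}L_n^{-1/2}\leq2^{-n-1}$, with $M$ as in Lemma~\ref{L:airy}. We regard $Q_{n-1}$ as $L_n$-periodic and apply Proposition~\ref{P:super} and Lemma~\ref{L:airy}. As $\|f_{L_n,k}\|_{L^2}\to0$ when $k\to\infty$, every sufficiently large $k_n$ gives
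\begin{equation}\label{step}
\|Q_n(t)-Q_{n-1}(t)\|_{L^\infty}\leq
\begin{cases}
M+1&\text{if }|t|\leq t_n,\\
2^{-n}&\text{if }t_n\leq|t|\leq T.
\end{cases}
\end{equation}

These solutions are uniformly bounded on $[-T,T]\times\R$. Indeed, suppose $t_{n+1}<|t|\leq t_n$. For $m<n$, we have $\|Q_m(t)\|_{L^\infty}\leq2$ by \eqref{frozen}. For $m\geq n$, we combine \eqref{frozen} and \eqref{step} to get
\[
\|Q_m(t)\|_{L^\infty}\leq2+(M+1)+\sum_{j>n}2^{-j}\leq M+4.
\]

By \eqref{step}, $Q_n(t)$ converges uniformly on $\R$ for each $0<|t|\leq T$, and so its limit $q(t)$ is limit periodic. At $t=0$, the sequence converges pointwise to $q(0)=f$. By dominated convergence, $q$ solves \eqref{kdv} in the sense of distributions. For $\psi\in C_c^\infty(\R)$, the equation shows that $t\mapsto\int Q_n(t)\psi\,dx$ is Lipschitz uniformly in $n$, so $t\mapsto\int q(t)\psi\,dx$ is Lipschitz too. Thus $q$ is a bounded solution.

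It remains to verify \eqref{no periods}. Fix $h\neq0$ and let $x_n=L_n/2$. For $n$ large, we have
\[
f(x_n+y)=f(y) \qtq{whenever} |y-h|\leq\tfrac12|h|.
\]
This is because $x_n$ is a period of $f_m$ for $m<n$, while $f_m$ vanishes at both $y$ and $x_n+y$ for $m\geq n$. Choose $\sigma$ with $\rho(\pm\sigma)=\pm1$. Then
\[
f\bigl(x_n\pm\tfrac\sigma{k_n}\bigr)=\pm1, \qtq{whereas} f\bigl(x_n\pm\tfrac\sigma{k_n}+h\bigr)=f\bigl(h\pm\tfrac\sigma{k_n}\bigr)\to f(h)
\]
as $n\to\infty$. Consequently, $\|f(\cdot+h)-f\|_{L^\infty}\geq\max_\pm|f(h)\mp1|\geq1$.
\end{proof}

\end{document}
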